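\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\So}{\mathrm{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\ws}{\mathrm{w}^{*}}
\DeclareMathOperator{\Aff}{Aff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Order convergence without completions: short proofs for pervasive spaces and ice cream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilokopytov, Roelands, Tiersma, van der Walt, van Gaans and Wortel characterized atomicity of a pervasive Archimedean ordered vector space by pre-compactness and topological properties of order convergence. We give an elementary proof of their theorem that uses neither a completion nor a representation by continuous functions. Both nets needed in the non-atomic case come from one construction with finitely many disjoint vectors. We also give short proofs, in full generality, of their theorems on associativity of pervasive JB-algebras and on order convergence in ice cream spaces.
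\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

On an order interval of $\R^{X}$, order convergence is pointwise convergence, so it is topological and compact. Among Archimedean vector lattices, only the atomic ones behave in a comparable way. Avil\'es, Bilokopytov and Troitsky \cite{abt} showed that atomicity is equivalent to order pre-compactness of the intervals, and also to order convergence being topological on them. By \cite[Theorem~9.13]{bctv}, it is equivalent to the Choquet property of order convergence as well.

Bilokopytov, Roelands, Tiersma, van der Walt, van Gaans and Wortel extended these equivalences to pervasive Archimedean ordered vector spaces \cite[Theorem~3.22]{src}. They pass to the Dedekind completion and represent an atomless principal ideal as $\Co(K)$. Pre-compactness is then refuted using Hewitt's resolvability theorem, a Urysohn lemma for order dense subspaces, and the description of suprema in $\Co(K)$ from \cite{bt}. The Choquet property is refuted by a second construction, adapted from the proof of \cite[Lemma~9.12]{bctv}.

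Our main purpose is to prove this theorem directly (Theorem~\ref{main}). To each finite set of positive vectors we attach a finite disjoint family. The sums of these families form a net with no order Cauchy subnet, and the individual summands form a net violating the Choquet property. The families are obtained by splitting minimal infima. Both devices occur in \cite{abt}: splitting in Lemma~3.1, for Boolean algebras, and minimal infima in Lemma~4.1, for sublattices of $\Co(K)$. What we add is that they work without points or functions, and that they settle the Choquet property at the same time. Beyond elementary lattice identities, the proof needs only Tychonoff's theorem and the existence of universal subnets.

Two further principal theorems of \cite{src} also have direct proofs. The first, \cite[Theorem~3.39]{src}, says that a weakly pervasive JB-algebra is associative. It extends results of Sherman \cite{she} and of Fukamiya, Misonou and Takeda \cite{fmt} on C*-algebras (see also \cite{glu}), and of Iochum, Loupias and Rodr\'iguez-Palacios \cite{ilr} on JB-algebras. The route in \cite{src} from lattice order to associativity passes through duality for the Riesz decomposition property, the bidual, and the Wright--Youngson theorem on isometries. We replace it with the inequality $a^{2}\le\|a\|\,|a|$ (Theorem~\ref{jb}).

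The second, \cite[Theorem~4.22]{src}, identifies order convergence in certain ice cream spaces with bounded weak convergence. Its proof there rests on a supremum-dense embedding into $\Co(K)$, the relation between order convergence and convergence on co-meager sets \cite{bt}, and countability results for convergence spaces \cite{bbv}. We work in the space itself, with one Baire category argument and one separation argument (Theorem~\ref{ice}).

Section~\ref{s2} contains the definitions. Atomicity is treated in Subsection~\ref{ss32}, after two lemmas in Subsection~\ref{ss31}. JB-algebras follow in Subsection~\ref{ss33}, and ice cream spaces in Section~\ref{s4}. No result of \cite{src} is assumed. Where we keep a step from that paper, we say so and include the argument.

\section{Order convergence}\label{s2}

Let $E$ be a real ordered vector space. Nets are indexed by directed preordered sets. We call $p\in E$ an \emph{eventual bound} of a net $(f_{\alpha})$ if $\pm f_{\alpha}\le p$ for all sufficiently large $\alpha$; such a $p$ lies in $E_{+}$. The net is \emph{order-null} if some nonempty set $P$ of eventual bounds has infimum $0$. In that case the set of all eventual bounds has infimum $0$ too. If $P$ can be chosen downward directed, the net is \emph{directed order-null}.

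The net \emph{(directed) order converges} to $f$ if $(f_{\alpha}-f)$ is (directed) order-null. This agrees with the definition for posets, which asks for sets $Q$ and $R$ of eventual lower and upper bounds with $\bigvee Q=f=\bigwedge R$: take $P=R-Q$ in one direction, and $Q=f-P$, $R=f+P$ in the other.

A net is \emph{order Cauchy} if the double net $(f_{\alpha}-f_{\beta})$ is order-null, and $E$ is \emph{order complete} if all such nets order converge. A set is \emph{order pre-compact} if each net in it has an order Cauchy subnet. It is \emph{order compact} if each net in it has a subnet order converging to a point of the set. We call $E$ \emph{order locally pre-compact} if each order convergent net has an order pre-compact tail.

Recall that a net is \emph{universal} if, for every set, it is eventually in that set or eventually in its complement. Every net has a universal subnet.

The space $E$ is \emph{directed} if $E=E_{+}-E_{+}$, and \emph{Archimedean} if $g\le0$ whenever $\{ng:n\in\N\}$ is bounded above. Let $E$ be Archimedean, $f\in E$ and $g>0$ (meaning $g\ge0$ and $g\ne0$). Then $\{t\in\R:tg\le f\}$ is a lower set that is bounded above. It is also closed, because a finite supremum $t$ satisfies $n(tg-f)\le g$ for all $n$. In particular, for $f\ge0$ we may put
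\[
[f:g]:=\max\{t\ge0:tg\le f\}.
\]

\section{Pervasive spaces}\label{s3}

\subsection{Two consequences of order density}\label{ss31}

A directed ordered vector space $E$ is \emph{pervasive} if it is a subspace of a vector lattice $L$, with the induced order, and is \emph{order dense} there: each $m>0$ in $L$ dominates some $g>0$ in $E$. We fix such an $L$. In this subsection and the next, finite lattice operations and disjointness $\perp$ refer to $L$, while intervals such as $(0,e]=\{g\in E:0<g\le e\}$ are taken in $E$. We use freely that the vectors disjoint from a given one form an ideal of $L$, and that the sum of finitely many disjoint positive vectors is their supremum.

\begin{lemma}[cf.\ {\cite[Theorem~7]{km}}]\label{inf}
Let $E$ be pervasive and $\varnothing\ne P\subseteq E_{+}$. If $P$ has no lower bound $a>0$ in $E$, then $\bigwedge P=0$ in $E$.
\end{lemma}
\begin{proof}
If $h\in E$ is a lower bound of $P$, then so is $h^{+}\in L$. Order density forces $h^{+}=0$.
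\end{proof}

A vector $g>0$ is an \emph{atom} if $[0,g]\subseteq\R g$. The space is \emph{atomic} if each $e>0$ dominates an atom.

\begin{lemma}\label{split}
Let $E$ be pervasive and Archimedean. If $g>0$ is not an atom, then $(0,g]$ contains two disjoint vectors.
\end{lemma}
\begin{proof}
Take $h\in[0,g]\setminus\R g$. The sets $\{t:tg\le h\}\ni0$ and $\{t:tg\ge h\}\ni1$ are closed and do not meet, so some $t\in(0,1)$ belongs to neither. Then $(h-tg)^{+}$ and $(h-tg)^{-}$ are nonzero, disjoint and below $g$. Apply order density to each.
\end{proof}

\subsection{Atomicity in terms of order convergence}\label{ss32}

The following construction is the main step.

\begin{proposition}\label{nets}
Let $E$ be pervasive and Archimedean, and let $e>0$ dominate no atom. Then $[0,e]$ contains:
\begin{enumerate}
\item a net without order Cauchy subnets;
\item a net that is not order-null, although each of its subnets has an order-null subnet.
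\end{enumerate}
\end{proposition}
\begin{proof}
For $g\in(0,e]$ let $\hat g:=[e:g]g$ be the largest multiple of $g$ below $e$. Thus
\begin{equation}\label{hat}
g\le\hat g\le e\qquad\text{and}\qquad g+\hat g\not\le e.
\end{equation}
For each $m\in L$ with $0<m\le e$, use order density and Lemma~\ref{split} to choose disjoint $u_{m},v_{m}\in(0,e]$ below $m$. Put $w_{m}:=\widehat{v_{m}}$.

Let $A\subseteq(0,e]$ be finite and nonempty. Among the nonzero infima in $L$ of nonempty subsets of $A$, let $M_{A}$ be the set of minimal ones. Every $a\in A$ dominates a member of $M_{A}$. By minimality, distinct members of $M_{A}$ are disjoint, and
\begin{equation}\label{decide}
m\le a\quad\text{or}\quad m\perp a\qquad(m\in M_{A},\ a\in A).
\end{equation}
Define
\[
s_{A}:=\sum_{m\in M_{A}}w_{m}.
\]
The summands are disjoint, so $s_{A}\in[0,e]$.

Given $a\in A$, pick $m\in M_{A}$ below $a$. Then $a\not\le s_{A}$, because $0<u_{m}\le a$ and $u_{m}\perp s_{A}$. Also $a\not\le e-w_{m}$, by \eqref{hat} and $v_{m}\le a$. Hence Lemma~\ref{inf}, applied to the vectors $s_{A}$ and to the vectors $e-w_{m}$, shows that for every family $\mathcal A$ of such sets $A$ that covers $(0,e]$ we have
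\begin{equation}\label{osc}
\bigwedge_{A\in\mathcal A}s_{A}=0
\qquad\text{and}\qquad
\bigvee_{A\in\mathcal A,\ m\in M_{A}}w_{m}=e\qquad\text{in }E.
\end{equation}

(i): Direct the sets $A$ by inclusion and consider the net $(s_{A})$. The sets occurring in any tail of any subnet cover $(0,e]$. By \eqref{osc} and $w_{m}\le s_{A}\le e$, that tail has infimum $0$ and supremum $e$. If $s_{A}-s_{B}\le p$ throughout the tail, then taking the infimum over $B$ and the supremum over $A$ gives $e\le p$. So the subnet is not order Cauchy.

(ii): Consider the net $(w_{m})$, indexed by the pairs $(A,m)$ with $m\in M_{A}$ and directed by inclusion of $A$. By \eqref{osc} each tail has supremum $e$, so the net is not order-null. It remains to show that every universal subnet is order-null.

Let $P$ be the set of eventual bounds of such a subnet; it contains $e$. Suppose that $P$ has a lower bound $a>0$. Then $a\le e$, and Lemma~\ref{split} gives disjoint $y,z\in(0,a]$. Eventually $y,z\in A$. Since $m$ cannot lie below both, \eqref{decide} then gives $w_{m}\perp y$ or $w_{m}\perp z$. By universality one of these holds eventually, say $w_{m}\perp y$. Then eventually $w_{m}+\hat y=w_{m}\vee\hat y\le e$, so $e-\hat y\in P$. This yields $y\le a\le e-\hat y$, contrary to \eqref{hat}. By Lemma~\ref{inf}, $\bigwedge P=0$.
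\end{proof}

The remaining steps are routine. The scaling argument for (i)$\Rightarrow$(ii) below is that of \cite{abt}, and (iii)$\Rightarrow$(iv) follows \cite{src} and \cite{bctv}. Coordinates along atoms are classical in vector lattices; for pervasive spaces compare \cite{km2}. We write $c_{00}(X)$ for the finitely supported functions on $X$.

\begin{theorem}[{\cite[Theorem~3.22]{src}}]\label{main}
Let $E$ be a pervasive Archimedean ordered vector space. The following are equivalent:
\begin{enumerate}
\item $E$ is order locally pre-compact;
\item each order interval is order pre-compact;
\item on each order interval, order convergence is induced by a topology;
\item (Choquet property) a net is order-null whenever each of its subnets has an order-null subnet;
\item $E$ is atomic;
\item for some set $X$, $E$ is linearly order isomorphic to a subspace of $\R^{X}$ containing $c_{00}(X)$.
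\end{enumerate}
In any representation as in \textup{(vi)}, order convergence and pointwise convergence coincide on order bounded sets.
\end{theorem}
\begin{proof}
Since $E$ is directed, each interval lies in one of the form $[-e,e]$.

(i)$\Leftrightarrow$(ii): Index the vectors $\frac1nf$ by $(n,f)\in\N\times[-e,e]$, directed by $n$. This net is order-null and its tails are the sets $\frac1n[-e,e]$. Under (i) one of them is order pre-compact, hence so is $[-e,e]$. Conversely, an order convergent net has a tail inside an interval.

(iii)$\Rightarrow$(iv): Suppose that $(f_{\alpha})$ is not order-null. If a tail lies in some $[-e,e]$, then a subnet stays outside a neighborhood of $0$ in that interval. Otherwise, the pairs $(\alpha,e)$ with $e\in E_{+}$ and $f_{\alpha}\notin[-e,e]$ are cofinal in the product order, and they index a subnet that is eventually outside each interval. In both cases the subnet has no order-null subnet.

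(ii)$\Rightarrow$(v) and (iv)$\Rightarrow$(v) are the two parts of Proposition~\ref{nets}.

(v)$\Rightarrow$(vi): Let $X$ contain exactly one atom from each ray of atoms. For $x\in X$ and $f\in E_{+}$ write
\[
f=[f:x]\,x+f_{x},\qquad f_{x}\in E_{+}.
\]
Then $f_{x}\perp x$. Indeed, any $g>0$ in $E$ below $f_{x}\wedge x$ would be a positive multiple of $x$, against the maximality of $[f:x]$. Conversely, if $f=tx+r$ with $t\ge0$ and $0\le r\perp x$, then $0\le([f:x]-t)x\le r$ forces $t=[f:x]$. Such decompositions can be added and scaled, so $f\mapsto[f:x]$ is additive and positively homogeneous. Therefore $(Jf)(x):=[f:x]$ extends to a positive linear map $J\colon E\to\R^{X}$. By the choice of $X$ we have $Jx=\1_{\{x\}}$, so $JE\supseteq c_{00}(X)$.

Suppose that $f,g\in E_{+}$ and $Jf\le Jg$. For each $x\in X$ we get $[f:x]x\le g$, whence $(f-g)^{+}\le f_{x}\perp x$. So $(f-g)^{+}$ dominates no atom, and it vanishes by order density and (v). As $E=E_{+}-E_{+}$, this shows that $J$ is an order embedding.

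(vi)$\Rightarrow$(ii),(iii) and the last claim: Let $c_{00}(X)\subseteq E\subseteq\R^{X}$, and let $(f_{\alpha})$ be a net in $[-e,e]$ with set of eventual bounds $P\ni e$. For $x\in X$, the vector $\bigl(\inf_{p\in P}p(x)\bigr)\1_{\{x\}}$ is a lower bound of $P$. So if the net is order-null, then $f_{\alpha}(x)\to0$. If the net is pointwise null, then $P$ contains $e+(\varepsilon-e(x))\1_{\{x\}}$ for all $x\in X$ and $\varepsilon>0$, so $\bigwedge P=0$. This proves the last claim, and with it (iii). By Tychonoff's theorem, a net in an interval has a subnet converging pointwise in $\R^{X}$. Its double net of differences is order bounded and pointwise null, which gives (ii).
\end{proof}

\subsection{Associativity of pervasive JB-algebras}\label{ss33}

A \emph{JB-algebra} is a real Jordan algebra $A$ with a complete norm such that $\|a\circ b\|\le\|a\|\|b\|$ and $\|a\|^{2}=\|a^{2}\|\le\|a^{2}+b^{2}\|$. We use the following textbook facts \cite[Chapter~3 and Section~4.4]{hs}.
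\begin{itemize}
\item The squares form a closed proper convex cone $A_{+}$, so $A$ is Archimedean. Moreover, $A$ is a closed subalgebra of a unital JB-algebra and carries the induced order.
\item Each element has a continuous functional calculus. In this subsection $a^{+},a^{-}\in A$ are defined by that calculus.
\item The operators $U_{c}b:=2c\circ(c\circ b)-c^{2}\circ b$ are positive.
\item An associative JB-algebra is isometrically isomorphic to $\Co_{0}(X)$ for a locally compact Hausdorff space $X$.
\item The ordered bidual $A^{**}$ is a JB-algebra containing $A$ as a subalgebra.
\end{itemize}
We also need that real-valued lattice homomorphisms separate the points of an Archimedean vector lattice with an order unit. This is part of the Kakutani--Krein theorem \cite[Section~45]{lz}.

An ordered vector space is \emph{weakly pervasive} if any two positive vectors $a,b$ with $[0,a]\cap[0,b]=\{0\}$ have infimum $0$. That this property makes a JB-algebra a lattice was observed in \cite[Lemmas~3.10 and~3.37]{src}, and the first two paragraphs below reprove it. The rest is an instance of the classical passage from order ideals to algebra ideals by the Cauchy--Schwarz inequality.

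\begin{proposition}\label{assoc}
Every weakly pervasive JB-algebra $A$ is associative.
\end{proposition}
\begin{proof}
Let $0\le b\le a^{+},a^{-}$ and $\varepsilon>0$. Use the functional calculus of $a$ in a unital extension to define $h:=\min(a^{+}/\varepsilon,1)$ and $k:=1-h$. Since $c\mapsto U_{c}$ is quadratic, $U_{h+k}+U_{h-k}=2U_{h}+2U_{k}$. Hence
\[
b=U_{h+k}b\le2U_{h}b+2U_{k}b\le2U_{h}a^{-}+2U_{k}a^{+}=2k^{2}\circ a^{+}\le2\varepsilon1,
\]
and so $b=0$.

Weak pervasiveness now gives $a^{+}\wedge a^{-}=0$ in $A$, that is, $a\vee0=a^{+}$. Thus $A$ is a vector lattice whose modulus is the one given by the functional calculus. In particular,
\begin{equation}\label{sq}
0\le x^{2}\le\|x\|\,|x|\qquad(x\in A).
\end{equation}

Fix $a,b,c\in A$ and let $I$ be the lattice ideal generated by $|a|+|b|+|c|$. By \eqref{sq} it is closed under squares, so it is a subalgebra. Let $\varphi\colon I\to\R$ be a lattice homomorphism and $x\in\ker\varphi$. Then \eqref{sq} gives $\varphi(x^{2})=0$. For $y\in I$ it follows that
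\[
0\le\varphi\bigl((tx+y)^{2}\bigr)=2t\varphi(x\circ y)+\varphi(y^{2})\qquad\text{for all }t\in\R,
\]
whence $\varphi(x\circ y)=0$. So $\ker\varphi$ is an algebra ideal of $I$. The quotient has dimension at most one and is therefore associative. Consequently every such $\varphi$ annihilates $(a\circ b)\circ c-a\circ(b\circ c)$, and this element is $0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.39]{src}}]\label{jb}
Let $A$ be a JB-algebra. The following are equivalent:
\begin{enumerate}
\item $A\cong\Co_{0}(X)$ as a Jordan algebra, with $X$ locally compact Hausdorff;
\item $A$ is associative;
\item $A$ is a vector lattice;
\item $[0,a+b]=[0,a]+[0,b]$ for all $a,b\in A_{+}$;
\item $A^{**}$ is a vector lattice;
\item $A$ is pervasive;
\item $A$ is weakly pervasive.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i),(v): Here $A$ is isometrically isomorphic to $\Co_{0}(X)$, and the bidual of a Banach lattice is a lattice. The implications (i)$\Rightarrow$(iii)$\Rightarrow$(iv),(vi) are immediate. Lemma~\ref{inf} gives (vi)$\Rightarrow$(vii), and Proposition~\ref{assoc} gives (vii)$\Rightarrow$(ii).

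(iv)$\Rightarrow$(vii) (cf.\ \cite[Proposition~11]{km}): Let $a,b\in A_{+}$ with $[0,a]\cap[0,b]=\{0\}$, and let $g\le a,b$. Since $a\le(a-g)+b$, we have $a=u+v$ with $u\in[0,a-g]$ and $v\in[0,b]$. Then $v\le a$, so $v=0$. Hence $a\le a-g$ and $g\le0$.

(v)$\Rightarrow$(ii): Apply the implication (iii)$\Rightarrow$(ii), already proved, to $A^{**}$.
\end{proof}

\section{Ice cream spaces}\label{s4}

Let $F$ be a real Banach space, with dual unit ball $\Ba_{F^{*}}$ and dual unit sphere $\So_{F^{*}}$. Its \emph{ice cream space} is $E:=F\oplus\R$, with cone $\{(f,r):\|f\|\le r\}$ and norm $\|f\|+|r|$. The unit ball of $E$ is $[-\1,\1]$, where $\1:=(0,1)$, so order bounded and norm bounded sets are the same.

We view $(f,r)$ as the function $\nu\mapsto\nu(f)+r$ on $\Ba_{F^{*}}$, and the order is then pointwise. By the Banach--Dieudonn\'e theorem, these functions make up the space $\Aff(\Ba_{F^{*}},\ws)$ of all $\ws$-continuous affine functions. The point evaluations span $E^{*}=F^{*}\oplus\R$, so pointwise convergence is weak convergence. \emph{Bounded weak} convergence means weak convergence of an eventually bounded net, and likewise for \emph{bounded pointwise} convergence.

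The category argument in the next proof is modelled on the proof of generic Fr\'echet differentiability in spaces with separable dual; see \cite{pz} and \cite[Chapter~2]{phe}.

\begin{proposition}\label{wo}
If $F^{*}$ is separable, then every bounded weakly null net in $E$ is order-null.
\end{proposition}
\begin{proof}
Write the net as $(f_{\alpha},r_{\alpha})$. After scaling and passing to a tail, $\|f_{\alpha}\|\le1$. The set $P$ of eventual bounds is nonempty. Let $(g,s)$ be a lower bound of $P$; we must show that $\|g\|+s\le0$.

Fix $\varepsilon>0$ and a dense sequence $(\nu_{n})$ in $F^{*}$. The closed sets
\[
C_{n}:=\bigl\{y\in F:\ \|y\|-\|x\|\le\nu_{n}(y-x)+\varepsilon\|y-x\|\ \text{ for all }x\in F\bigr\}
\]
cover $F$, since $y\in C_{n}$ whenever $\nu_{n}$ is within $\varepsilon$ of some $\mu\in\Ba_{F^{*}}$ with $\mu(y)=\|y\|$. By Baire's theorem the union of their interiors is dense. So some $C_{n}$ contains a ball $x+\rho\Ba_{F}$ with $\rho>0$ and $\|x+g\|\le\varepsilon$. Put $h:=x/\rho$. Taking $y=x\pm\rho f_{\alpha}$ and dividing by $\rho$, we get
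\[
\|h\pm f_{\alpha}\|\le\|h\|\pm\nu_{n}(f_{\alpha})+\varepsilon.
\]
As $\nu_{n}(f_{\alpha})\to0$ and $r_{\alpha}\to0$, the vector $(h,\|h\|+2\varepsilon)$ belongs to $P$, and so it dominates $(g,s)$. Therefore
\[
\|h\|+2\varepsilon-s\ge\|h-g\|\ge\|h+x\|-\varepsilon=\|h\|+\|x\|-\varepsilon\ge\|h\|+\|g\|-2\varepsilon.
\]
Thus $\|g\|+s\le4\varepsilon$ for every $\varepsilon>0$.
\end{proof}

The converse rests on a separation argument. Its concluding normalization step is taken from \cite[Lemma~4.20]{src}.

\begin{proposition}\label{ow}
If the weak and $\ws$-topologies coincide on $\So_{F^{*}}$, then every order-null net in $E$ is bounded weakly null.
\end{proposition}
\begin{proof}
We may assume $F\ne\{0\}$. The net is eventually bounded, so it suffices to show that each of its $\ws$-cluster points $u\in E^{**}=F^{**}\oplus\R$ is zero. As a function on $\Ba_{F^{*}}$, $u$ is affine and weakly continuous, and $|u|\le p$ pointwise for every eventual bound $p$. Fix $\delta>0$. The set $C:=\{\nu\in\Ba_{F^{*}}:|u(\nu)|\le\delta\}$ is convex and weakly closed.

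Suppose that $C$ is not $\ws$-dense in $\Ba_{F^{*}}$. The Hahn--Banach theorem gives $g\in E$ with $g\le0$ on $C$ and $g\not\le0$. Scale it so that $g\le\delta\1$. Then $g\le|u|\le p$ for every eventual bound $p$, which is impossible because these bounds have infimum $0$.

Hence each $\mu\in\So_{F^{*}}$ is the $\ws$-limit of a net $(\nu_{\beta})$ in $C$. Lower semicontinuity of the norm gives $\|\nu_{\beta}\|\to1$. By hypothesis $\nu_{\beta}/\|\nu_{\beta}\|\to\mu$ weakly, so $\nu_{\beta}\to\mu$ weakly and $\mu\in C$. By convexity $C=\Ba_{F^{*}}$. Since $\delta$ was arbitrary, $u=0$.
\end{proof}

The rest of the theorem is deduced as in \cite{src}. This includes the description of directed order convergence in the proof of (iii), which is \cite[Proposition~4.16(i)]{src}.

\begin{theorem}[{\cite[Theorem~4.22]{src}}]\label{ice}
Let $F$ be a Banach space with separable dual, and suppose that the weak and $\ws$-topologies coincide on $\So_{F^{*}}$. Then its ice cream space $E\simeq\Aff(\Ba_{F^{*}},\ws)$ has the following properties:
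\begin{enumerate}
\item order convergence equals both bounded weak and bounded pointwise convergence;
\item each order interval is order pre-compact, and order convergence on it is metrizable;
\item directed order convergence is strictly stronger than order convergence exactly when $\dim F=\infty$;
\item order compactness of all intervals, order completeness of $E$, and reflexivity of $F$ are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) combines Propositions~\ref{wo} and~\ref{ow}.

(ii): A bounded net has a subnet that is $\ws$-convergent in $E^{**}$, and this subnet is order Cauchy by (i). Since $E^{*}$ is separable, the weak topology is metrizable on bounded sets.

(iii): Let $P$ be downward directed with infimum $0$, and let $\varepsilon>0$. Choose $p=(f,r)\in P$ with $r$ within $\varepsilon$ of the infimum of the second coordinates of $P$. Any $q=(g,s)\in P$ below $p$ satisfies $\|f-g\|\le r-s\le\varepsilon$, so $p-2\varepsilon\1\le q$. By directedness $p-2\varepsilon\1$ is a lower bound of $P$, whence $p\le2\varepsilon\1$. Thus directed order-null nets are norm null, and $P=\{\frac1n\1:n\in\N\}$ gives the converse. Norm convergence and bounded weak convergence agree in finite dimensions. In infinite dimensions they differ, as $0$ lies in the weak closure of the unit sphere.

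(iv): Intervals are bounded and weakly closed, and the unit ball is one of them. By (i), they are all order compact exactly when $E$, or equivalently $F$, is reflexive. In that case an order Cauchy net, being eventually bounded and weakly Cauchy, converges weakly and hence in order. Conversely, order completeness turns the pre-compactness in (ii) into compactness.
\end{proof}

\begin{remark}
Separability is needed only for the metrizability in (ii). The proof of Proposition~\ref{wo} works whenever the norm of $F$ is Fr\'echet differentiable on a dense set: take $x$ in that set, replace $\nu_{n}$ by the derivative at $x$, and let $\rho$ be small. This holds for $F\ne\{0\}$ if each separable closed subspace $Y\subseteq F$ has a separable dual \cite[Theorem~2.34]{phe}.

The hypothesis on $\So_{F^{*}}$ is known to imply the latter property (cf.\ \cite{ss}). Indeed, choose a countable $D\subseteq\Ba_{F^{*}}$ whose restrictions to $Y$ are $\ws$-dense in $\Ba_{Y^{*}}$. By compactness, each $\mu\in\So_{Y^{*}}$ has an extension in the $\ws$-closure of $D$. This extension has norm one, so it lies in the weak closure of $D$, as in Proposition~\ref{ow}. Hence $Y^{*}$ is the closed span of the restrictions of $D$.
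\qed
\end{remark}

\end{document}
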